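\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\Id}{\mathbf{Id}}

\title{A Short Proof of the Completeness Theorems for\\
Pomset Languages and Concurrent Kleene Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terms built from choice, sequential and parallel multiplication and their iterations define languages of pomsets. Laurence and Struth proved that these languages are closed under Boolean operations and that the bi-Kleene axioms prove all their identities. For terms without parallel iteration, they proved that the exchange law axiomatises the corresponding pomset ideals, and that the series-parallel part of such an ideal is again defined by a term.

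We derive all these theorems from one statement: given finitely many target terms, any term is provably a finite sum in which, for each target, each summand is provably below the target or disjoint from it. For the exchange law this statement has a direct proof by structural induction. It needs no earlier completeness theorem and no construction of a term for the ideal. The only result it imports is that matrices over a Kleene algebra form a Kleene algebra.
\end{abstract}

\section{Introduction}

A pomset is a finite labelled partial order, taken up to isomorphism. Words are the pomsets whose order is total, and commutative words are those with no two vertices comparable. In between, a pomset can record which events of a concurrent run depend on which. Pomsets can be multiplied sequentially ($\cdot$) and in parallel ($\parallel$). On sets of pomsets, or \emph{languages}, each product has an iteration, written $^*$ and $^{(*)}$ respectively. A term $t$ in the operations $0,1,+,\cdot,{}^*,\parallel,{}^{(*)}$ therefore defines a language $\sem t$, and such languages are called \emph{rational}.

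This paper gives a short proof of two groups of theorems due to Laurence and Struth \cite{LS14,LS17}. The first group concerns arbitrary terms $s,t$.
\begin{itemize}
\item A term defining $\sem s\setminus\sem t$ exists and can be computed.
\item The equality $\sem s=\sem t$ is decidable.
\item If $\sem s=\sem t$, then the bi-Kleene axioms imply $s=t$.
\end{itemize}

\subsection{The theorems for pomset ideals and the exchange law}

Concurrent Kleene algebra \cite{HMSW} connects the two products by the \emph{exchange law}
\begin{equation}\label{exch}
(u\parallel v)(x\parallel y)\le ux\parallel vy .
\end{equation}
On pomsets, this law corresponds to adding order. Write $\Id(P)$ for the set of pomsets obtained by adding order to members of $P$, and $\Id_{sp}(P)$ for its series-parallel part. The second group of theorems concerns terms $s,t$ without $^{(*)}$, which are called \emph{bw-rational}.
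\begin{itemize}
\item The language $\Id_{sp}\sem t$ is defined by a bw-rational term.
\item If $\Id\sem s=\Id\sem t$, then the bw-rational axioms and (\ref{exch}) imply $s=t$.
\end{itemize}
The last statement, the completeness of concurrent Kleene algebra, is the main theorem. Gischer \cite{Gischer} had proved it for terms without iteration.

\subsection{Earlier proofs and the present one}

The main theorem was proved in \cite{LS17} and, independently, by Kapp\'e, Brunet, Silva and Zanasi \cite{KBSZ}. Both proofs construct a term for $\Id_{sp}\sem t$, using an induction on width to handle parallel products, and show that the axioms equate it with $t$. Both then appeal to completeness without the exchange law. That result is proved in \cite{LS14,LS17} by an induction on depth, from Kozen's completeness theorem \cite{Kozen} and its commutative counterpart. We know of no earlier proof that avoids this reduction. The recent framework of Mulder, Pous and Wagemaker \cite{MPW} takes these completeness results from the literature.

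Our proof omits all of these stages. To prove $e\le q$, we cut $e$ into summands, each of which is provably below $q$ or disjoint from it. The new step is to assert this for \emph{all finite sets} of terms $q$ at once, after which it follows by induction on $e$ alone. The term for $\Id_{sp}\sem t$ becomes a corollary.

Several ingredients come from earlier work. The splittings of Section~\ref{sec:split} are essentially the splitting relations and remainders of \cite{KBSZ}, which extend Antimirov's derivatives \cite{Antimirov}. The argument of Lemma~\ref{lem:par} is that of Gischer's interpolation lemma \cite{Gischer}. Lemma~\ref{lem:star} solves a linear system over a transition monoid, as Kapp\'e \cite{Kappe} does for ordinary Kleene algebra; such a monoid also appears in \cite{LS17}. Cutting a term into parts inside and outside another is a step in Brunet's account \cite{Brunet} of Pilling's proof for commutative Kleene algebra, and \cite{LS17} has a partition lemma for languages. Treating connected terms as letters, as we do in Section~\ref{sec:rat}, also follows \cite{LS14,LS17}.

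\subsection{Organisation of the paper}

Section~\ref{sec:defs} contains the definitions and reduces the theorems to a property that we call refinability. Section~\ref{sec:split} constructs splittings, and Section~\ref{sec:ref} uses them to show that the bw-rational operations preserve refinability. The theorems for ideals follow in Section~\ref{sec:ideal}. Section~\ref{sec:rat} adds two lemmas for parallel iteration and proves the theorems for rational languages. Section~\ref{sec:concl} concludes.

\section{Kleene algebras, pomsets and refinable terms}\label{sec:defs}

\begin{defn}[algebras and terms]
In an idempotent semiring, $x\le y$ means $x+y=y$. A \emph{Kleene algebra} is an idempotent semiring with an operation $^*$ satisfying
\[
1+xx^*=1+x^*x=x^*,\qquad xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y .
\]
A \emph{bw-rational algebra} is a Kleene algebra with a second product $\parallel$ for which $0,1,+,\parallel$ form a commutative semiring. A \emph{bi-Kleene algebra} also has an operation $^{(*)}$ for which $0,1,+,\parallel,{}^{(*)}$ form a Kleene algebra. Terms in these last five operations are \emph{commutative-regular}.

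For terms over an alphabet $\Sigma$, we write $s=_{bi}t$, $s=_{bw}t$ and $s=_{EX}t$ if $s=t$ holds in all bi-Kleene algebras, in all bw-rational algebras, and in all bw-rational algebras satisfying (\ref{exch}), respectively. Inequalities are marked in the same way.
\end{defn}

Terms modulo each of these relations form the free algebra of the class concerned, so we may calculate with terms using all its axioms. We need one standard fact about Kleene algebras.

\begin{prop}[matrices \cite{Conway,Kozen}]\label{prop:mat}
The square matrices of a given finite size over a Kleene algebra form a Kleene algebra under the usual sum and product. The entries of $A^*$ are given by explicit terms in $0,1,+,\cdot,{}^*$ and the entries of $A$, and these terms depend only on the size.
\end{prop}

In particular, $Az\le z$ implies $A^*z\le z$ for a column vector $z$, as one sees by filling a square matrix with copies of $z$.

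\begin{defn}[pomsets and their languages]
The pomset $u\parallel v$ is the disjoint union of $u$ and $v$. The pomset $uv$ is obtained from it by placing every vertex of $u$ below every vertex of $v$. The empty pomset is $1$, and a letter of $\Sigma$ is a pomset with one vertex. A pomset is \emph{series-parallel} if it is built from $1$ and letters by the two products. Its \emph{width} is the largest size of an antichain. It is \emph{connected} if it is non-empty and its comparability graph is connected.

Both products extend pointwise to languages. We interpret $0$ as $\emptyset$, $1$ as $\{1\}$, a letter $a$ as $\{a\}$, $+$ as union, and each iteration as the union of all powers for its product. This defines $\sem t$.
\end{defn}

If $u,v\ne1$, then $uv$ is connected and $u\parallel v$ is not. Every pomset is a parallel product of connected pomsets, and the factors are unique up to order, since they are its connected components.

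Both products distribute over arbitrary unions, so the languages form a bi-Kleene algebra. For a matrix $A$ of terms we have $\sem{A^*}=\bigcup_{m\ge0}\sem A^m$ entrywise, since both sides are the least solution of $1+\sem AX\le X$.

\subsection{The plain setting and the ideal setting}

The two groups of theorems share most of their proof. We therefore give the symbols $\equiv$, $\le$ and $L$ two readings.
\begin{center}
\begin{tabular}{l|llll}
setting & terms & $s\equiv t$ & $s\le t$ & $L(t)$\\ \hline
plain & all terms & $s=_{bi}t$ & $s\le_{bi}t$ & $\sem t$\\
ideal & bw-rational terms & $s=_{bw}t$ & $s\le_{EX}t$ & $\Id\sem t$
\end{tabular}
\end{center}
Note that $\equiv$ never uses the exchange law. A statement that names no setting holds in both.

\begin{lem}\label{lem:basic}\mbox{}
\begin{enumerate}
\item $L(s+t)=L(s)\cup L(t)$, $L(st)=L(s)L(t)$ and $L(s^*)=L(s)^*$. In the ideal setting, $L(s\parallel t)=\Id(L(s)\parallel L(t))$.
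\item If $s\equiv t$ then $\sem s=\sem t$. If $s\le t$ then $L(s)\subseteq L(t)$.
\item If $\sem t=\emptyset$ then $t\equiv0$. If $a\in\Sigma\cup\{1\}$ lies in $L(t)$, then $a\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
The claims about $\sem\cdot$ in (1) and (2) hold because languages form a bi-Kleene algebra. Order can be added to $uv$ only inside $u$ or inside $v$, so $\Id(PP')=\Id(P)\Id(P')$. Also $\Id$ preserves unions, and $\Id(P\parallel P')=\Id(\Id(P)\parallel\Id(P'))$. Hence the languages closed under $\Id$ form a bw-rational algebra with parallel product $\Id(P\parallel P')$, and $t\mapsto\Id\sem t$ is a homomorphism into it. This algebra satisfies (\ref{exch}), because for pomsets the left side of (\ref{exch}) arises from the right side by adding order. This proves (1) and (2).

Both claims in (3) follow by induction on $t$. For the second, note that $a\in L(t)$ means $a\in\sem t$, and that a non-empty product of pomsets equals $a$ only if one factor is $a$ and the others are $1$.
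\end{proof}

\subsection{Summary of the proof}

\begin{defn}[refinable terms]
A term $x$ \emph{meets} a term $q$ if $\sem x\cap L(q)\ne\emptyset$. It \emph{decides} $q$ if $x\le q$ or $x$ does not meet $q$. A \emph{refinement} of a term $e$ against a finite set $Q$ of terms is an identity
\[
e\equiv x_1+\dots+x_n
\]
in which every $x_i$ decides every $q\in Q$. We call $e$ \emph{refinable} if it has a refinement against every finite $Q$.
\end{defn}

We will prove that every term is refinable. Lemma~\ref{lem:use} then yields all the theorems.

\begin{lem}\label{lem:use}
Let $e$ be refinable and let $q$ be a term. There are terms $e'\le q$ and $e''$ with $\sem{e'}=\sem e\cap L(q)$ and $\sem{e''}=\sem e\setminus L(q)$. If $\sem e\subseteq L(q)$, then $e\le q$.
\end{lem}

\begin{proof}
Refine $e$ against $\{q\}$. Let $e'$ be the sum of the summands that meet $q$, and $e''$ the sum of the others. Then $e\equiv e'+e''$ and $e'\le q$. Thus $\sem{e'}\subseteq L(q)$, while $\sem{e''}$ is disjoint from $L(q)$. If $\sem e\subseteq L(q)$, then $\sem{e''}$ is empty, so $e''\equiv0$ and $e\equiv e'\le q$.
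\end{proof}

\section{Finitely many pairs of terms cover all factorisations in a language}\label{sec:split}

To refine a product against $q$, we need to know what $q$ demands of the two factors.

\begin{defn}[splittings]
Let $\circ$ be $\cdot$ or $\parallel$. A \emph{$\circ$-splitting} of a term $q$ is a finite set $S$ of pairs of terms such that
\begin{itemize}
\item[(a)] $l\circ r\le q$ for all $(l,r)\in S$;
\item[(b)] if $u\circ v\in L(q)$, then $u\in L(l)$ and $v\in L(r)$ for some $(l,r)\in S$.
\end{itemize}
\end{defn}

The \emph{trivial pairs} $(1,q)$ and $(q,1)$ satisfy (a). Once they are included, (b) needs checking only for $u,v\ne1$.

Lemma~\ref{lem:par} contains our only use of the exchange law in a derivation.

\begin{lem}\label{lem:par}
In the ideal setting, let $S$ and $S'$ be $\circ$-splittings of $s$ and $t$. Then the pairs $(l\parallel l',\,r\parallel r')$, for $(l,r)\in S$ and $(l',r')\in S'$, form a $\circ$-splitting of $s\parallel t$.
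\end{lem}

\begin{proof}
We have $(l\parallel l')\circ(r\parallel r')\le(l\circ r)\parallel(l'\circ r')\le s\parallel t$. The first step is (\ref{exch}) if $\circ$ is $\cdot$, and a rearrangement otherwise.

For (b), let $u\circ v$ arise by adding order to $p\parallel p'$, where $p\in\sem s$ and $p'\in\sem t$. Let $u_1,v_1$ be the restrictions of $u,v$ to the vertices of $p$, and $u_2,v_2$ their restrictions to those of $p'$. Then $u_1\circ v_1\in L(s)$ and $u_2\circ v_2\in L(t)$. Choose $(l,r)\in S$ and $(l',r')\in S'$ for these two products by (b). Since $u$ arises from $u_1\parallel u_2$ by adding order, $u\in L(l\parallel l')$. Likewise $v\in L(r\parallel r')$.
\end{proof}

\begin{lem}[parallel splittings]\label{lem:psplit}
In the ideal setting, every term has a $\parallel$-splitting.
\end{lem}

\begin{proof}
We use induction on the term, always including the trivial pairs. These suffice for $0$, $1$ and letters. For $s+t$ take the pairs for $s$ and for $t$, and for $s\parallel t$ use Lemma~\ref{lem:par}.

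If $u,v\neq1$, then $u\parallel v$ is not connected, so in any sequential factorisation of it all factors but one are $1$. For $s^*$ we may therefore take the pairs for $s$. For $st$ we take the pairs for $s$ if $1\in L(t)$, and the pairs for $t$ if $1\in L(s)$. Condition (a) holds because $s\le s^*$, and because $1\in L(t)$ implies $s\le st$ by Lemma~\ref{lem:basic}(3), and symmetrically.
\end{proof}

To deal with $^*$ we will split repeatedly, so for sequential splittings we need a little more.

\begin{lem}[sequential splittings]\label{lem:ssplit}
Every finite set $Q$ of terms is contained in a finite set $D$ such that each $d\in D$ has a $\cdot$-splitting $S(d)$ whose right components lie in $D$.
\end{lem}

\begin{proof}
Define finite sets $S(q)$ and $D(q)$ by recursion on $q$. The set $S(q)$ contains the trivial pairs, $D(q)$ contains $q$ and $1$, and the table lists their other members. In it, $(l,r)$, $(l',r')$, $d$ and $d'$ range over $S(s)$, $S(t)$, $D(s)$ and $D(t)$ respectively.
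\begin{center}
\begin{tabular}{l|l|l}
$q$ & $S(q)$ & $D(q)$\\ \hline
$0$, $1$, a letter & none & none\\
$s+t$ & $(l,r)$, $(l',r')$ & $d$, $d'$\\
$st$ & $(l,rt)$, $(sl',r')$ & $dt$, $d'$\\
$s^*$ & $(s^*l,rs^*)$ & $ds^*$\\
$s\parallel t$ (ideal) & $(l\parallel l',r\parallel r')$ & $d\parallel d'$\\
$s\parallel t$ (plain) & $(l,r)$ if $1\in L(t)$; $(l',r')$ if $1\in L(s)$ & $d$, $d'$\\
$s^{(*)}$ (plain) & $(l,r)$ & $d$
\end{tabular}
\end{center}

We show by induction that $S(q)$ is a splitting of $q$. The first two rows are clear, and the fifth is Lemma~\ref{lem:par}. In the other rows, (a) follows from $lr\le s$, $l'r'\le t$ and Lemma~\ref{lem:basic}(3). For (b), let $u,v\neq1$. In the last two rows $uv$ is connected, so in any parallel factorisation of it all factors but one are $1$, and the listed pairs suffice.

For $st$ and $s^*$, suppose that $uv=p_1\cdots p_m$. The vertex sets of $u$ and of any $p_1\cdots p_j$ are comparable under inclusion: a vertex only in the first and a vertex only in the second would each lie below the other. Hence for some $k$ we can write
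\[
p_k=ww',\qquad u=p_1\cdots p_{k-1}w,\qquad v=w'p_{k+1}\cdots p_m .
\]
Applying (b) for $s$ or $t$ to $ww'$ gives one of the listed pairs.

Finally, for every $x\in D(q)$ the right components of $S(x)$ lie in $D(q)$. This is again an induction on $q$, in which each case is read off the table. For example, the right components of $S(ds^*)$ are $1$, terms $d_1s^*$ with $d_1\in D(s)$, and right components of $S(s^*)$. The last are $1$, $s^*$, or again of the form $d_1s^*$. We may therefore take $D=\bigcup_{q\in Q}D(q)$.
\end{proof}

\section{Sums, products and iterates of refinable terms are refinable}\label{sec:ref}

\begin{lem}\label{lem:prod}
The terms $0$ and $1$ and all letters are refinable. If $e$ and $f$ are refinable, then so are $e+f$, $ef$ and, in the ideal setting, $e\parallel f$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(3), each of $0$, $1$ and the letters decides every term. For $e+f$, add the two refinements.

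For $e\circ f$, choose a $\circ$-splitting of each $q\in Q$ by Lemma~\ref{lem:psplit} or~\ref{lem:ssplit}. Take a refinement $e\equiv\sum_ix_i$ against all their left components, and a refinement $f\equiv\sum_jy_j$ against all their right components. Then $e\circ f\equiv\sum_{i,j}x_i\circ y_j$. Suppose that $x_i\circ y_j$ meets $q$. By (b), the splitting of $q$ has a pair $(l,r)$ such that $x_i$ meets $l$ and $y_j$ meets $r$. Hence $x_i\circ y_j\le l\circ r\le q$.
\end{proof}

For $e^*$, we group the products of summands of $e$ according to their effect on the finite set $D$.

\begin{lem}\label{lem:star}
If $e$ is refinable, then so is $e^*$.
\end{lem}

\begin{proof}
Given $Q$, take $D$ and the splittings $S(d)$, $d\in D$, from Lemma~\ref{lem:ssplit}. Take a refinement $e\equiv\sum_ix_i$ against all their left components. For each $i$ define a relation on $D$ by
\[
R_i=\{(d,r)\mid x_i\le l\text{ for some }l\text{ with }(l,r)\in S(d)\}.
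\]
By (a),
\begin{equation}\label{step}
(d,r)\in R_i\ \Rightarrow\ x_ir\le d .
\end{equation}
The relations on $D$ form a finite monoid under composition from left to right, with identity $\iota$. Define a matrix $A$ indexed by this monoid, and terms $y_R$, by
\[
A_{R,T}=\sum_{i\,:\,RR_i=T}x_i,\qquad y_R=(A^*)_{\iota,R}.
\]
We claim that $e^*\equiv\sum_Ry_R$ is a refinement against $Q$.

To prove the identity, put $y=\sum_Ry_R$ and calculate in the Kleene algebra of terms modulo $\equiv$. Every row of $A$ sums to $e$, so $ye=\sum_T(A^*A)_{\iota,T}\le y$. As $1\le y$, we get $e^*\le ye^*\le y$. Conversely, the vector $z$ with all entries $e^*$ satisfies $Az\le z$, so $y\le ye^*=(A^*z)_\iota\le e^*$.

Now suppose that $y_R$ meets $q\in Q$. Since $\sem{A^*}=\bigcup_m\sem A^m$, there is a pomset $p_1\cdots p_m\in L(q)$ with $p_k\in\sem{x_{i_k}}$ and $R=R_{i_1}\cdots R_{i_m}$. Put $d_0=q$. Applying (b) $m$ times gives pairs $(l_k,d_k)\in S(d_{k-1})$ with
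\[
p_k\in L(l_k),\qquad p_{k+1}\cdots p_m\in L(d_k).
\]
Thus $x_{i_k}$ meets $l_k$, so $x_{i_k}\le l_k$ and $(d_{k-1},d_k)\in R_{i_k}$. It follows that $(q,d_m)\in R$. Also $1\in L(d_m)$, so $1\le d_m$.

Consider the vector $z$ given by $z_T=\sum_{d\,:\,(q,d)\in T}d$. We have just shown that $1\le z_R$. By (\ref{step}), $x_iz_{TR_i}\le z_T$ for all $i$ and $T$, that is, $Az\le z$. Hence $A^*z\le z$, and
\[
y_R\le y_Rz_R\le z_\iota=q .\qedhere
\]
\end{proof}

Induction on terms now gives the following.

\begin{cor}\label{cor:ideal}
In the ideal setting, every term is refinable.\qed
\end{cor}

\section{The main theorems for pomset ideals}\label{sec:ideal}

In this section we work in the ideal setting. Every member of $\sem t$ is series-parallel, so
\begin{equation}\label{sandwich}
\sem t\subseteq\Id_{sp}\sem t\subseteq\Id\sem t=L(t).
\end{equation}

\begin{thm}[completeness with the exchange law]\label{thm:cka}
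For bw-rational terms $s,t$, the following are equivalent:
\[
\text{\rm(i) } s=_{EX}t;\qquad
\text{\rm(ii) } \Id\sem s=\Id\sem t;\qquad
\text{\rm(iii) } \Id_{sp}\sem s=\Id_{sp}\sem t .
\]
Hence the languages $\Id\sem t$, with parallel product $\Id(P\parallel P')$, form the free bw-rational algebra satisfying (\ref{exch}) on $\Sigma$. So do the languages $\Id_{sp}\sem t$, with parallel product $\Id_{sp}(P\parallel P')$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:basic}(2) shows that (i) implies (ii), and (ii) clearly implies (iii). If (iii) holds, then $\sem s\subseteq L(t)$ by (\ref{sandwich}), so $s\le_{EX}t$ by Corollary~\ref{cor:ideal} and Lemma~\ref{lem:use}. By symmetry, (i) holds.

Thus $t\mapsto\Id\sem t$ and $t\mapsto\Id_{sp}\sem t$ both have kernel $=_{EX}$. The first map is a homomorphism by Lemma~\ref{lem:basic}(1). So is the second: for $\parallel$ use (\ref{sandwich}), and for $\cdot$ and $^*$ note that a product is series-parallel exactly when its factors are.
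\end{proof}

To obtain a term for $\Id_{sp}\sem t$, we refine a term whose language is large enough to contain it.

\begin{thm}[series-parallel ideals are bw-rational]\label{thm:closure}
For every bw-rational term $t$ there is a bw-rational term $t'$ with $\sem{t'}=\Id_{sp}\sem t$ and $t'=_{EX}t$.
\end{thm}

\begin{proof}
Let $a_1,\dots,a_n$ be the letters in $t$, and let $k\geq1$ bound the number of their occurrences. By induction on $t$, members of $\sem t$ have width at most $k$. Adding order does not increase width. Put
\[
e_1=(a_1+\dots+a_n)^*,\qquad e_{j+1}=(e_j\parallel e_j)^* .
\]
A series-parallel pomset of width at most $j+1$ is a sequential product of letters and of pomsets $u\parallel v$, where $u,v$ are series-parallel of width at most $j$. By induction, $\sem{e_j}$ therefore contains all series-parallel pomsets of width at most $j$ on these letters. Hence $\sem{e_k}\cap L(t)=\Id_{sp}\sem t$, and Lemma~\ref{lem:use} provides a term $t'\le_{EX}t$ defining this language. Since $\sem t\subseteq L(t')$, the same lemma gives $t\le_{EX}t'$.
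\end{proof}

\begin{rem}
The same induction shows that $\sem s=\sem t$ implies $s=_{bw}t$ for bw-rational terms, which is a further theorem of \cite{LS17}. Read $\le$ as $\le_{bw}$ and $L(t)$ as $\sem t$, and use the plain row for $\parallel$ in Lemma~\ref{lem:ssplit}. Lemma~\ref{lem:par} is then needed only when $\circ$ is $\parallel$, and its proof applies with no order added.
\end{rem}

\section{The main theorems for rational pomset languages}\label{sec:rat}

We now work in the plain setting. Here Lemma~\ref{lem:psplit} is not available: no finite set of pairs splits $(a\parallel b)^{(*)}$, since a pair would have to fix the number of $a$'s in its left factor. Instead we treat $\parallel$ and $^{(*)}$ together. Like \cite{LS17}, we use the classical theory of commutative-regular languages for this.

\begin{thm}[Redko, Pilling; Ginsburg and Spanier]\label{thm:comm}
Let $c,c'$ be commutative-regular terms.
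\begin{enumerate}
\item If $\sem c=\sem{c'}$, then $c=c'$ holds in every commutative Kleene algebra \cite[Chapter 11]{Conway}, \cite{Brunet}.
\item A commutative-regular term defining $\sem c\setminus\sem{c'}$ can be computed \cite{GS}.
\end{enumerate}
\end{thm}

If $c$ is commutative-regular in the letters $\gamma_1,\dots,\gamma_n$, we write $c(\vec g)$ for the result of substituting terms $g_1,\dots,g_n$ for them. Its language consists of the pomsets $p_1\parallel\dots\parallel p_m$ with $p_k\in\sem{g_{i_k}}$ and $\gamma_{i_1}\parallel\dots\parallel\gamma_{i_m}\in\sem c$. By (1), $\sem c=\sem{c'}$ implies $c(\vec g)\equiv c'(\vec g)$, and so $\sem c\subseteq\sem{c'}$ implies $c(\vec g)\le c'(\vec g)$.

\begin{defn}[layered and standard terms]
A term is \emph{connected} if every pomset in its language is connected. The \emph{layered} terms form the least set that contains the letters, is closed under $\cdot$ and $^*$, and contains $c(\vec g)$ whenever $c$ is commutative-regular and the $g_i$ are connected layered terms. Terms of this last form are \emph{standard}.
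\end{defn}

\begin{lem}\label{lem:standard}
For every term $t$, a standard term $t_0\equiv t$ can be computed.
\end{lem}

\begin{proof}
The standard terms include $0$, $1$ and all connected layered terms, among them the letters. They are closed under $+$, $\parallel$ and $^{(*)}$. It remains to treat $st$ and $s^*$ for standard $s,t$.

Let $s=c(\vec g)$. Theorem~\ref{thm:comm}, applied to $\sem c\setminus\{1\}$, gives $s\equiv\epsilon+s_1$, where $\epsilon\in\{0,1\}$, $s_1$ is standard and $1\notin\sem{s_1}$. Write $t\equiv\delta+t_1$ in the same way. Then
\[
st\equiv\epsilon\delta+\epsilon t_1+\delta s_1+s_1t_1,\qquad
s^*\equiv1+s_1+s_1(s_1s_1^*).
\]
In each sum the last summand is connected and layered, and the others reduce to $0$, $1$, $s_1$ or $t_1$.
\end{proof}

The next lemma replaces the parallel case of Lemma~\ref{lem:prod}.

\begin{lem}\label{lem:comm}
If $c$ is commutative-regular and $g_1,\dots,g_n$ are connected and refinable, then $c(\vec g)$ is refinable.
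\end{lem}

\begin{proof}
Given $Q$, use Lemma~\ref{lem:standard} to write $q\equiv c_q(\vec h)$ for each $q\in Q$, with one common list $\vec h$ of connected terms. Refine each $g_i$ against the terms $h_j$. The summands are still connected, so after substituting the sums into $c$ and renaming, we may assume that every $g_i$ decides every $h_j$.

Let $\hat q$ be obtained from $c_q$ by replacing its $j$th letter, for each $j$, by the sum of those $\gamma_i$ for which $g_i\le h_j$. By monotonicity, $\hat q(\vec g)\le q$. By Theorem~\ref{thm:comm}(2), there are finitely many commutative-regular terms $b$ whose languages have union $\sem c$, such that for each $b$ and $q$ the language $\sem b$ is contained in $\sem{\hat q}$ or disjoint from it. Then $c(\vec g)\equiv\sum_bb(\vec g)$.

Suppose that some pomset lies in both $\sem{b(\vec g)}$ and $\sem{c_q(\vec h)}$. Each membership expresses it as a parallel product of connected pomsets, so the two products have the same factors $p_1,\dots,p_m$. Thus $p_k\in\sem{g_{i_k}}\cap\sem{h_{j_k}}$, where the commutative word with indices $i_1,\dots,i_m$ lies in $\sem b$ and the one with indices $j_1,\dots,j_m$ lies in $\sem{c_q}$. As $g_{i_k}$ meets $h_{j_k}$, we have $g_{i_k}\le h_{j_k}$, so the first word also lies in $\sem{\hat q}$. Hence $\sem b\subseteq\sem{\hat q}$, and $b(\vec g)\le\hat q(\vec g)\le q$.
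\end{proof}

\begin{cor}\label{cor:plain}
In the plain setting, every term is refinable, and refinements can be computed.
\end{cor}

\begin{proof}
Layered terms are refinable by induction, using Lemmas~\ref{lem:prod}, \ref{lem:star} and~\ref{lem:comm}. By Lemma~\ref{lem:standard}, all terms are.

The constructions are explicit, apart from tests of membership and tests of $x\le q$ in which $x$ is known to decide $q$. By recursion on terms, we can test whether $\sem x$ is empty, find a member $p$ if it is not, and test whether a given pomset lies in $\sem q$. If $x$ decides $q$, then $x\le q$ holds exactly when $\sem x$ is empty or $p\in\sem q$.
\end{proof}

The remaining theorems follow at once.

\begin{thm}[Boolean closure and decidability]
From terms $s,t$ one can compute terms defining $\sem s\cup\sem t$, $\sem s\cap\sem t$ and $\sem s\setminus\sem t$, and decide whether $\sem s=\sem t$.
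\end{thm}

\begin{proof}
The union is defined by $s+t$. Corollary~\ref{cor:plain} and Lemma~\ref{lem:use} give the other two terms, using the same tests to sort the summands. To decide equality, test both differences for emptiness.
\end{proof}

\begin{thm}[completeness of the bi-Kleene axioms]
For all terms $s,t$, we have $\sem s=\sem t$ if and only if $s=_{bi}t$. Hence the rational pomset languages form the free bi-Kleene algebra on $\Sigma$.
\end{thm}

\begin{proof}
If $\sem s=\sem t$, then Corollary~\ref{cor:plain} and Lemma~\ref{lem:use} give $s\le_{bi}t$ and $t\le_{bi}s$. The converse is Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Conclusions}\label{sec:concl}

Completeness, Boolean closure and the bw-rationality of series-parallel ideals all follow from the refinability of terms. For concurrent Kleene algebra, the proof consists of the finite splittings of Section~\ref{sec:split} and the two lemmas of Section~\ref{sec:ref}. Restricted to terms without parallel operations, it also reproves Kozen's theorem.

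The construction is not efficient, since Lemma~\ref{lem:star} ranges over all relations on $D$; Brunet, Pous and Struth \cite{BPS} give decision procedures in exponential space for bw-rational terms. Like the theorems of \cite{LS17}, it also does not cover the exchange law together with parallel iteration. It would be worth finding out which other axioms admit finite splittings, and hence the same induction.

\end{document}
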